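\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pp}{{\mathbf P}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}
\title{Stable limit laws for the parabolic Anderson model\\ with interacting catalysts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic Anderson model on $\Z^d$ whose potential is the simple exclusion process ($d\ge3$) or the voter model ($d\ge5$). The solution is summed over a box whose volume grows exponentially in time. To every growth rate we attach an index $\alpha$, and we prove that the rescaled sum has an $\alpha$-stable limit whenever $\alpha<2$. The proof rests on a ratio limit theorem for the upper tail of the solution. This theorem also shows that the moment Lyapunov exponents of real order are strictly convex throughout the intermittent range. Finally, we locate the threshold for a strong law of large numbers.
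\end{abstract}

\section{Introduction}
\subsection{The problem}
We consider the parabolic Anderson model (PAM) with a potential that changes in time,
\begin{equation}\label{pam}
\begin{cases}
\frac{\partial}{\partial t}u(t,x)=\kappa\Delta u(t,x)+\gamma\,\xi(t,x)u(t,x),\qquad&(t,x)\in(0,\infty)\times\Z^d,\\
u(0,x)=1,&x\in\Z^d.
\end{cases}
\end{equation}
Here $\kappa,\gamma>0$, and $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$ is the discrete Laplacian. The potential $\xi$ is a particle system on $\{0,1\}^{\Z^d}$, started from the Bernoulli product measure with density $\rho\in(0,1)$. It acts as a catalyst for the reactant $u$. We treat the two standard interacting catalysts.
\begin{itemize}
\item[(E)] The \emph{simple exclusion process} in $d\ge3$. The values at the two ends of each edge are exchanged at rate $1/(2d)$.
\item[(V)] The \emph{voter model} in $d\ge5$. Each site copies each of its neighbours at rate $1/(2d)$.
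\end{itemize}
Passing from $\xi$ to $1-\xi$ shows that negative $\gamma$, which describes moving traps, is covered as well. We write $\Pp$ and $\av{\cdot}$ for probability and expectation with respect to $\xi$. If $X$ is the random walk with generator $\kappa\Delta$, the Feynman-Kac formula gives
\[
u(t,x)=\E_x\exp\Big\{\gamma\int_0^t\xi(t-s,X_s)\dd s\Big\}\in[1,\e^{\gamma t}].
\]

Let $Q_r=[-r,r]^d\cap\Z^d$. The average of $u(t,\cdot)$ over a fixed box shows the almost sure, or \emph{quenched}, behaviour of the solution. The average over a huge box is close to the \emph{annealed} value $\av{u(t,0)}$. To describe the passage from one to the other, G\"artner and Schnitzler \cite{GS15} asked for boxes $Q_{L(t)}$ and numbers $A(t)$, $B(t)$ such that
\[
\sum_{x\in Q_{L(t)}}\frac{u(t,x)-A(t)}{B(t)}
\]
has a stable limit. They considered static i.i.d.\ potentials with double-exponential or heavier tails. The model problem of independent exponentials was solved in \cite{BABM05}. Laws of large numbers and central limit theorems were proved in \cite{BAMR05,BAMR07} for static potentials, and in \cite{CM07,KY22} for noise that is white in time.

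For catalysts, the annealed theory has concentrated on the exponents $\lambda_p=\lim\frac1{pt}\log\av{u(t,0)^p}$ with integer $p$. They were studied in \cite{GH06} for independent random walks, in \cite{GHM07,GHM09a} for exclusion, and in \cite{GHM10} for the voter model; see the survey \cite{GHM09b}. In the dimensions excluded in (E) and (V) one has $\lambda_p=\gamma$ \cite{GHM07,GHM10}, so that no transition takes place on the exponential scale.

A stable limit law needs much finer information than these exponents. One has to know how $\Pp(u(t,0)>b)$ reacts when $b$ is multiplied by a constant, at levels where this probability is exponentially small. In \cite{GS15} this is approached through a principal eigenvalue, which is compared with the highest value of the potential. For catalysts there is no such eigenvalue. Moreover, the correlations of $\xi$ decay only like a power of time, and the voter model is not reversible. We give a method that determines this tail behaviour in both models, for all $\kappa$, $\gamma$ and $\rho$.

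\subsection{Main results}
Let $D=D(t)\subset\Z^d$ be non-empty sets with $\log|D|=o(t)$, for example $D=\{0\}$, and put
\[
S=\sum_{x\in D}u(t,x),\qquad F=\log S.
\]

\begin{theorem}[Tails and Lyapunov exponents]\label{tails}
In the models {\rm(E)} and {\rm(V)} the following holds.
\begin{enumerate}
\item[i)] There is a convex nondecreasing function $I\colon(-\infty,\gamma)\to[0,\infty)$, not depending on $D$, with $I(0)=0$ and $I(\gamma-)=\infty$, such that
\[
\lim_{t\to\infty}\frac1t\log\Pp(S>\e^{at})=-I(a),\qquad a<\gamma.
\]
Put $a_*=\max\{a\colon I(a)=0\}$ and $p_*=I'(a_*+)$.
\item[ii)] On $(a_*,\gamma)$ the function $I$ has a locally Lipschitz derivative. If $\frac1t\log b(t)\to a\in(a_*,\gamma)$, then
\[
\lim_{t\to\infty}\frac{\Pp(S>x\,b(t))}{\Pp(S>b(t))}=x^{-I'(a)},\qquad x>0.
\]
\item[iii)] For every real $p>0$,
\[
\Lambda(p):=\lim_{t\to\infty}\frac1t\log\av{S^p}=\sup_{a<\gamma}\big(pa-I(a)\big).
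\]
We have $\Lambda(p)=pa_*$ for $p\le p_*$, and $\Lambda$ is strictly convex on $(p_*,\infty)$.
\end{enumerate}
\end{theorem}

Thus $(p_*,\infty)$ is the intermittent range, on which $\lambda_p=\Lambda(p)/p$ is strictly increasing. For $c>0$ let $a(c)$ be the solution of $I(a)=c$, and put
\[
\alpha(c)=I'(a(c)).
\]
As $c$ runs through $(0,\infty)$, the index $\alpha(c)$ increases continuously, though perhaps not strictly, from $p_*$ to $\infty$. For $\alpha\in(0,2)$ let $\mathcal F_\alpha$ be the stable law with characteristic function
\[
\phi_\alpha(v)=\exp\Big\{\int_0^\infty\big(\e^{ivx}-1-ivx\chi_\alpha(x)\big)\,\alpha x^{-\alpha-1}\dd x\Big\},
\]
where $\chi_\alpha=0$ for $\alpha<1$, $\chi_1=\one_{(0,1]}$, and $\chi_\alpha=1$ for $\alpha>1$. Our main result applies to arbitrary exponentially growing boxes. No fine tuning of their size is needed.

\begin{theorem}[Stable limit laws]\label{stable}
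Let $\frac1t\log|Q_{L(t)}|\to c\in(0,\infty)$, and suppose that $\alpha=\alpha(c)<2$. Then there are numbers $A(t)$ and $B(t)=\exp\{a(c)t+o(t)\}$ such that
\[
\sum_{x\in Q_{L(t)}}\frac{u(t,x)-A(t)}{B(t)}\stackrel{t\to\infty}{\Longrightarrow}\mathcal F_\alpha.
\]
One can take $A(t)=0$ if $\alpha<1$, and $A(t)=\av{u(t,0)}$ if $\alpha>1$. For $\alpha=1$ the centring is the truncated mean given in \eqref{centre}.
\end{theorem}

\begin{theorem}[Strong law of large numbers]\label{slln}
Let $\frac1t\log|Q_{L(t)}|\to c\in(0,\infty)$. Then almost surely, as $t\to\infty$ along the integers,
\[
\frac1{|Q_{L(t)}|}\sum_{x\in Q_{L(t)}}\frac{u(t,x)}{\av{u(t,0)}}\longrightarrow
\begin{cases}1,&\text{if }\alpha(c)>1,\\0,&\text{if }\alpha(c)<1.\end{cases}
\]
\end{theorem}

Every index in $(p_*,2)$ occurs in Theorem~\ref{stable}. This interval is non-empty whenever $\lambda_2>\lambda_1$. That inequality is known for small $\kappa$ in both models \cite{GHM07,GHM10}, and for large $\kappa$ in (E) with $d=3$ \cite{GHM09a}. The next result shows, independently of those papers, that every index in $(0,2)$ occurs for suitable parameters.

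\begin{proposition}\label{small}
Let $p>0$. If $\gamma$ is large enough, and $\kappa$ is small enough depending on $\gamma$, then $p_*<p$.
\end{proposition}

The two main stable regimes are summarised below.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Index}&{\bf Growth rate of the sum}&{\bf Law of large numbers}&{\bf Centring}\\\hline
$\alpha(c)<1$&$a(c)$&fails&none\\\hline
$1<\alpha(c)<2$&$c+\lambda_1$&holds&the mean\\\hline
\end{tabular}
\end{center}
As $c\downarrow0$, the level $a(c)$ decreases to $a_*=\lim_{p\downarrow0}\lambda_p$. We do not decide whether $a_*$ equals the quenched exponent studied in \cite{GHM12}. Nor do we treat the fluctuations for $\alpha(c)\ge2$, or the unbounded catalyst of \cite{GH06}.

The proof has two steps. First we show that two distant paths of the reactant can both reach an unusually high level only at twice the cost of one. Hence a large value of $u$ is produced near a single path. Then we stretch many short excursions of the catalyst near that path at once. This shows that $x\mapsto\log\Pp(F>x)$ is convex up to a curvature of order $1/t$.

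Deriving a ratio limit theorem from local modifications and approximate convexity is an idea of Kesten \cite{K63}, who used it for self-avoiding walks. A one-parameter deformation of the medium was used by Sznitman \cite{S23} to spread out the law of an eigenvalue among Poisson obstacles. Inequality \eqref{holder} below is a path version of an inequality of Carlen, Lieb and Loss \cite{CLL06}. Our treatment of coalescing walks is in the spirit of the disjoint occurrence bounds in \cite{BK00}.

\section{Decoupling}\label{sec:dec}

We fix $t$ and reverse time by setting $\zeta(s,x)=\xi(t-s,x)$ for $s\in[0,t]$. We use the graphical construction, see \cite{L85}. Each edge \emph{rings} at the times of a Poisson process of rate $1/(2d)$. In (E) the edges are unoriented. In (V) they are oriented, and a ring of $(x,y)$ makes $x$ copy $y$.

The \emph{lineage} of $(s,x)$ starts at $x$ at time $s$ and runs forward in reversed time. It crosses each edge that rings at its current position, in (V) only along the orientation. It is a simple random walk of rate one, with kernel $p_r(y)\le C(1+r)^{-d/2}$. The value $\zeta(s,x)$ is the value of $\xi(0,\cdot)$ at the position of the lineage at time $t$. In (V), lineages move independently until they meet, and then coalesce.

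Distances are taken in the supremum norm of $\R\times\Z^d$. A \emph{segment} is a set $[i,i+1]\times\{x\}$ with integer $i\ge0$. A union $T$ of segments is \emph{$k$-thin} if it uses at most $k$ segments for each $i$. We write $|T|$ for the number of its segments, so that $|T|/k\le t$.

Let $R\ge3$ be an integer, let $T\subset[0,t-2R]\times\Z^d$ be $k$-thin, and let $\cN$ be the set of points at distance less than $R$ from $T$. The points of $T$ fall into \emph{true classes}, according to the position of their lineage at time $t$. They also fall into finer \emph{fresh classes}, according to the point at which their lineage first leaves $\cN$.

Given the rings, $\zeta$ assigns independent Bernoulli($\rho$) values to the true classes. The \emph{fresh field} $\zeta^\circ$ on $T$ assigns such values to the fresh classes instead. Its law does not depend on $t$, and it is covariant under integer shifts of space and time. If $T$ consists of pieces at mutual distance greater than $3R$, then $\zeta^\circ$ consists of independent fresh fields of the pieces.

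Let $N$ be the number of fresh classes minus the number of true classes. The restriction on the dimension enters only through the next lemma.

\begin{lemma}\label{expN}
Let $k\ge1$ and $\lambda>0$. If $R$ is large enough, then $\av{\e^{\lambda N}}\le\e^{|T|/k}$ for all $t$ and all $k$-thin $T$.
\end{lemma}

\begin{proof}
\emph{Model} (E). The lineages $Y^x$ of the points $(0,x)$ partition space-time. We have $N=\sum_xN_x$, where $N_x$ counts the returns of $Y^x$ to $T$ that are separated from the previous visit by an exit from $\cN$. We claim that for finitely many bounded path functionals $f_x\ge1$,
\begin{equation}\label{holder}
\Big\langle\prod_xf_x(Y^x)\Big\rangle\le\prod_x\av{f_x(Y^x)^2}^{1/2}.
\end{equation}
Let $M^x_s$ be the conditional expectation of $f_x(Y^x)^2$ given the rings up to time $s$. A ring of an edge $e$ multiplies this martingale by a predictable factor $w_{x,e}$, which equals one unless $e$ touches $Y^x_{s-}$. Between rings its logarithmic derivative is $-\frac1{2d}\sum_e(w_{x,e}-1)$. Hence the relative drift of $\prod_x(M^x)^{1/2}$ is
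\[
\frac1{2d}\sum_e\Big[\prod_xw_{x,e}^{1/2}-1-\frac12\sum_x(w_{x,e}-1)\Big].
\]
For each $e$ at most two factors differ from one, and $\sqrt{ww'}\le(w+w')/2$. So the drift is nonpositive, which proves \eqref{holder}.

A walk that hits a segment is at its top with probability at least $1/\e$. The probability of hitting $T$ from a point outside $\cN$ is therefore at most
\[
\pi_R=\e k\sum_{i\ge0}\sup\big\{p_r(y)\colon i\le r\le i+1,\ \max(r,|y|)\ge R\big\}.
\]
Since $d\ge3$, dominated convergence gives $\pi_R\to0$. The expected number of lineages that meet $T$ is at most $2|T|$. By \eqref{holder}, monotone convergence and the strong Markov property,
\[
\log\av{\e^{\lambda N}}\le\frac12\sum_x\big(\av{\e^{2\lambda N_x}}-1\big)\le|T|\sum_{r\ge1}(\e^{2\lambda}\pi_R)^r.
\]
For large $R$ this is at most $|T|/k$.

\emph{Model} (V). A \emph{source} is either the top of a segment of $T$, or a point of a segment at which an outgoing edge rings. The walk from a source of the second kind begins with that jump. Every fresh class contains a source, and we pick one in each. Two of the chosen lineages can meet only after one of them has left $\cN$.

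Follow the chosen lineages in time. Whenever two of them meet, pair them and stop both. At most one lineage in each true class stays unpaired. So we obtain at least $N/2$ pairs, and the stopped paths of different pairs are disjoint.

Until they meet, lineages are independent walks. By the Mecke formula for the sources of the second kind, the expected number of collections of $r$ such disjoint pairs is at most $\Gamma^r/r!$. Here $\Gamma$ is the integral, over two sources with their intensity measure, of the probability that independent walks from them meet after one of the walks has left $\cN$. Consequently
\[
\av{\e^{\lambda N}}\le\sum_{r\ge0}\e^{2\lambda r}\,\Gamma^r/r!=\exp\{\e^{2\lambda}\Gamma\}.
\]
The sources have total intensity at most $2|T|$, and intensity at most $2k$ per unit of time. Two walks whose starting times differ by $r$ meet with probability at most $C(1+r)^{1-d/2}$. This is summable because $d\ge5$.

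For bounded $r$, a meeting after an exit from $\cN$ requires either a meeting later than $A$ time units after both starts, or an exit before that. The first has probability at most $CA^{1-d/2}$. For fixed $A$, the probability of the second tends to zero as $R\to\infty$. Hence $\Gamma/|T|\to0$ as $R\to\infty$, uniformly in $T$.
\end{proof}

\begin{lemma}\label{dec}
Let $k\ge1$ and $\eps\in(0,1)$. There is $R$ such that for every $k$-thin $T\subset[0,t-2R]\times\Z^d$ and every measurable set $E$ of configurations on $T$,
\[
\Pp(\zeta\in E)\le\e^{\eps|T|/k}\,\Pp(\zeta^\circ\in E)^{1-\eps}.
\]
If $E$ is increasing, the same holds with $\zeta$ and $\zeta^\circ$ interchanged.
\end{lemma}

\begin{proof}
Let $b=\min(\rho,1-\rho)$. Given the rings, the law of $\zeta$ on $T$ has density at most $b^{-N}$ with respect to the law of $\zeta^\circ$. Conversely, at most $N$ true classes contain more than one fresh class. Giving all of them the value one shows, for increasing $E$, that
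\[
\Pp(\zeta\in E\mid\text{rings})\ge b^N\,\Pp(\zeta^\circ\in E\mid\text{rings}).
\]
In both cases apply H\"older's inequality and Lemma~\ref{expN} with $\e^\lambda=b^{-1/\eps}$.
\end{proof}

\section{Large deviations}\label{sec:ld}

The \emph{polymer measure} is the law of the walk $X$ on $[0,t]$, started uniformly in $D$ and reweighted by $\exp\{\gamma\int_0^t\zeta(s,X_s)\dd s\}$. Its density with respect to the free walk is at most $\e^{\gamma t}$. The same is true for any other potential with values in $[0,1]$. We fix $M$ such that the free walk makes more than $Mt$ jumps with probability at most $\e^{-(\gamma+1)t}$.

For an integer $m\ge3$ put $n=\lfloor t/m\rfloor$. The \emph{skeleton} of a path is $\sigma=(X_{jm})_{0\le j\le n}$. Let $\Sigma$ be the set of skeletons with $\sigma_0\in D$ and $\sum_j|\sigma_{j+1}-\sigma_j|_1\le Mt$. We write $Z(\sigma)$ for the contribution to $S$ of the paths with skeleton $\sigma$. We write $Z_T(\sigma)$ for the same quantity with $\zeta$ replaced by $\zeta\one_T$. It is an increasing function of $\zeta$ on $T$, and $Z_T(\sigma)\le Z(\sigma)\le S$. Finally, the \emph{tube} of $\sigma$ is the union of blocks
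\[
T(\sigma)=\bigcup_{j<n}[jm,(j+1)m]\times(\sigma_j+Q_L).
\]

\begin{lemma}\label{tube}
For $\eps>0$ there are $m\ge\gamma/\eps$ and $L$ such that for large $t$,
\[
|\Sigma|\le\e^{\eps t},\qquad S\le2\sum_{\sigma\in\Sigma}Z(\sigma),\qquad Z(\sigma)\le\e^{\eps t}Z_{T(\sigma)}(\sigma)\quad\text{for all }\sigma\in\Sigma.
\]
\end{lemma}

\begin{proof}
Counting integer vectors of given $\ell^1$-norm gives $|\Sigma|\le|D|(CMm)^{dn}$. This proves the first bound for large $m$. The skeletons outside $\Sigma$ have polymer measure at most $\e^{-t}$, which proves the second.

The ratio $Z(\sigma)/Z_{T(\sigma)}(\sigma)$ is a product over the time intervals, and each factor is at most $\e^{\gamma m}$. If $|\sigma_{j+1}-\sigma_j|\le K$ and $L$ is large in terms of $K$ and $m$, then the free bridge leaves $\sigma_j+Q_L$ with probability at most $\e^{-\gamma m}$. In that case the factor is at most $2$. At most $Mt/K$ steps are longer than $K$. So the ratio is at most $\exp\{n\log2+\gamma mMt/K+\gamma m\}$. Choose $m$ large, and then $K$ large.
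\end{proof}

Next we show that both values of the catalyst are present near every skeleton. Put $s_j=jm+2$. For $h\in(0,1)$, the $j$-th \emph{slot} is the time interval $(s_j-h,s_j)$. Given $\sigma$, we call an index $j<n$
\begin{itemize}
\item \emph{$(K,K_0)$-mixed} if $\zeta(s_j,\cdot)$ takes each of the values $0$ and $1$ on at least $K_0$ even sites of $\sigma_j+Q_K$;
\item \emph{$(K,h)$-quiet} if no edge touching $\sigma_j+Q_K$ rings during the $j$-th slot.
\end{itemize}

\begin{lemma}\label{mixed}
Fix $m$ as in Lemma~\ref{tube}, and let $\delta,A>0$. Each of the following statements holds with probability at least $1-\e^{-At}$ for large $t$.
\begin{enumerate}
\item[i)] For given $K_0$ and sufficiently large $K$, every $\sigma\in\Sigma$ has at most $\delta n$ indices that are not $(K,K_0)$-mixed.
\item[ii)] For given $K$ and sufficiently small $h$, every $\sigma\in\Sigma$ has at most $\delta n$ indices that are not $(K,h)$-quiet.
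\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ is arbitrary, a union bound reduces both claims to a single $\sigma$. For ii) the probability of failure is at most $2^n(CK^dh)^{\delta n}$.

For i), let $k$ be large and take $R$ from Lemma~\ref{dec} with $\eps=1/2$. Disregard the boundedly many $j$ with $s_j+1>t-2R$. For every other $j$, choose $k$ segments $[s_j,s_j+1]\times\{x\}$ at even sites $x\in\sigma_j+Q_K$. If $K$ is large, this can be done successively so that all chosen segments are more than $3R$ apart. The values $\zeta^\circ(s_j,x)$ are then independent.

Let $\pi_k$ be the probability that $k$ such values contain fewer than $K_0$ zeros or fewer than $K_0$ ones. By Lemma~\ref{dec}, the probability of failure is at most $\e^{t/2}(2^n\pi_k^{\delta n/2})^{1/2}$. Now use that $\pi_k\to0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails} i)]
We treat $D=\{0\}$. The general case follows from $\max_Du\le S\le|D|\max_Du$ and the continuity of $I$.

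Let $I^-(a)$ and $I^+(a)$ be the lower and upper limits of $-\frac1t\log\Pp(F>at)$. They are nondecreasing and vanish for $a<0$. They are finite for $a<\gamma$. Indeed, with probability at least $\e^{-Ct}$ a large box is initially full and none of its boundary edges rings, and then the paths staying in the box give $F>at$.

We claim that for $a,b<\gamma$, $\lambda\in[0,1]$ and $\eta>0$,
\begin{equation}\label{concat}
I^+\big(\lambda a+(1-\lambda)b-\eta\big)\le\lambda I^-(a)+(1-\lambda)I^-(b).
\end{equation}
Fix a small $\eps$. Take $m,L$ from Lemma~\ref{tube}, and $R$ from Lemma~\ref{dec} with $k=|Q_L|$. Choose a large time $s$ at which $\Pp(F>as)\ge\e^{-(I^-(a)+\eps)s}$. By Lemma~\ref{tube}, some skeleton $\sigma$ satisfies
\[
\Pp\big(Z_T(\sigma)\ge\e^{(a-4\eps)s}\big)\ge\e^{-(I^-(a)+2\eps)s},
\]
where $T$ is $T(\sigma)$ without its last $4R$ units of time. By Lemma~\ref{dec}, the same event for $\zeta^\circ$ has probability at least $\exp\{-(I^-(a)+3\eps)s/(1-\eps)\}$. Do the same for $b$.

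Now let $t\to\infty$. Fill fractions $\lambda$ and $1-\lambda$ of $[0,t]$, up to a bounded remainder, with translates of the two skeletons, each starting where the previous one ends. The corresponding sets $T$ are more than $3R$ apart. So the translated events are independent for the fresh field of their union. Their intersection is increasing, and for $\zeta$ it implies $F\ge(\lambda a+(1-\lambda)b-C\eps)t$. The second part of Lemma~\ref{dec} transfers the lower bound on its probability to $\zeta$. Letting $\eps\to0$ gives \eqref{concat}.

By \eqref{concat} with $\lambda=1$, the functions $I^+$ and $I^-$ have the same left-continuous version $I$. By \eqref{concat} again, $I$ is convex. Hence it is continuous, and $I^+=I^-=I$.

It remains to prove $I(\gamma-)=\infty$. Let $A>0$ and apply Lemma~\ref{mixed} with $\delta=1/4$ and $K_0=1$. Except with probability $2\e^{-At}$, every $\sigma\in\Sigma$ has at least $n/4$ indices that are mixed, quiet, and satisfy $|\sigma_{j+1}-\sigma_j|\le8Mm$. For such an index, some site of $\sigma_j+Q_K$ is vacant throughout the slot. The free bridge sits at that site throughout the slot with probability bounded away from zero. Therefore $u(t,0)\le2\e^{\gamma t}(1-c)^{n/4}$ for some $c=c(A)>0$. Thus $I(a)\ge A$ for $a$ close to $\gamma$.
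\end{proof}

Since $0\le F\le\gamma t+o(t)$, the Laplace method now gives the formula for $\Lambda$ in Theorem~\ref{tails} iii). It also gives $\Lambda(p)=pa_*$ for $p\le p_*$.

\begin{proof}[Proof of Proposition~\ref{small}]
With probability $\rho\e^{-t}$ the origin is initially occupied and no ring affects it. The constant path then gives $\Lambda(p)\ge p(\gamma-2d\kappa)-1$. So it suffices to find $\eta=\eta(d,\rho)>0$ with $a_*\le(1-\eta)\gamma$ for small $\kappa$. Then $\Lambda(p)>pa_*$ for large $\gamma$, and hence $p>p_*$.

Put $b=(1-\rho)/\e$, and take $R$ from Lemma~\ref{dec} with $k=1$ and $\eps=b^2/8$. Let $T$ consist of one segment starting at each of the times $0,4R,8R,\dots$ up to $t-4R$. For $\zeta^\circ$, these segments are entirely vacant independently, each with probability at least $b$. By Hoeffding's inequality and Lemma~\ref{dec}, fewer than $b|T|/2$ of them are entirely vacant for $\zeta$ with probability at most $\e^{-b^2|T|/8}$.

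For paths from the origin with at most $\delta t$ jumps, the positions at these times can be chosen in at most $\e^{\delta't}$ ways, where $\delta'\to0$ as $\delta\to0$. Take $\delta=\delta(d,\rho)$ small. Outside an event of exponentially small probability, every such path then spends time at least $b|T|/2-\delta t\ge\eta t$ on vacant sites. If $\kappa$ is small, the other paths contribute at most one to $u(t,0)$. Hence $a_*\le(1-\eta)\gamma$.
\end{proof}

\section{Regularity of the tail}\label{sec:reg}

The rest of Theorem~\ref{tails} will follow from an approximate convexity of the logarithmic tail.

\begin{proposition}\label{semi}
Let $a\in(a_*,\gamma)$. There are $\eps_0,C>0$ and positive functions $g_t$ such that $\log g_t(x)+Cx^2/t$ is convex in $x$, and
\[
\Pp(F>x)=g_t(x)\,(1+o(1))\qquad\text{uniformly for }|x-at|\le\eps_0t.
\]
\end{proposition}

The plan is as follows. We first find a skeleton near which the polymer must pass. Near this skeleton we look for short loops, in which the catalyst leaves a configuration and returns to it. A single Gaussian parameter stretches all these loops at once. As a function of this parameter, $F$ grows at a speed of order $t$ and is almost convex. This gives the claim conditionally on everything else, and log-convexity is preserved under mixing.

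Throughout the section $a$ is fixed. Since $I(a)>0$, we can choose $\eps>0$ with
\begin{equation}\label{epschoice}
2(1-\eps)^2I(a-9\eps)-5\eps>\tfrac32I(a).
\end{equation}
We take $m,L$ from Lemma~\ref{tube} and $R$ from Lemma~\ref{dec} with $k=2|Q_L|$. We put $\delta=\min(\eps/(4\gamma),1/2)$.

\subsection{A common skeleton}
Given $R'$, we call $\sigma'$ \emph{close} to $\sigma$ if at least $\delta n$ indices $j$ satisfy
\begin{equation}\label{close}
|\sigma'_j-\sigma_j|\le R'\quad\text{and}\quad|\sigma'_{j+1}-\sigma_j|\le R'.
\end{equation}

\begin{lemma}\label{overlap}
There is $R'$ such that for large $t$ the following holds with probability at least $1-\e^{-3I(a)t/2}$. Whenever $\sigma,\sigma'\in\Sigma$ satisfy $Z(\sigma),Z(\sigma')\ge\e^{(a-7\eps)t}$, the skeleton $\sigma'$ is close to $\sigma$.
\end{lemma}

\begin{proof}
Suppose $\sigma'$ is not close to $\sigma$, and put $r=\lceil3R/m\rceil+2$. Call $j$ calm if the steps of $\sigma$ and $\sigma'$ with index within $r$ of $j$ have total length at most $R'/4$. At most $8(2r+1)Mt/R'$ indices are not calm. For large $R'$ this is less than $\delta n$.

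If $j$ is calm and violates \eqref{close}, then $|\sigma'_j-\sigma_i|>R'/2$ for all $|i-j|\le r$. For large $R'$, the $j$-th block of $T(\sigma')$ then has distance greater than $3R$ from $T(\sigma)$. Delete the other blocks of $T(\sigma')$, of which there are at most $2\delta n$. Also delete the last $2R$ units of time from both tubes. We obtain sets $T$ and $T'$ more than $3R$ apart.

By Lemma~\ref{tube} and the choice of $\delta$, the assumption on $Z(\sigma)$ and $Z(\sigma')$ implies
\[
Z_T(\sigma)>\e^{(a-9\eps)t}\quad\text{and}\quad Z_{T'}(\sigma')>\e^{(a-9\eps)t}.
\]
These two increasing events are independent for the fresh field of $T\cup T'$. Apply Lemma~\ref{dec} to $T\cup T'$, and then in the reverse direction to $T$ and to $T'$. The probability that both events occur is then at most
\[
\e^{3\eps t}\,\Pp\big(F>(a-9\eps)t\big)^{2(1-\eps)^2}.
\]
Sum over the at most $\e^{2\eps t}$ pairs and use \eqref{epschoice}.
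\end{proof}

We now fix further constants, in this order. Lemma~\ref{mixed} is used with $\delta/8$ in place of $\delta$ and with $A=2I(a)$.

Take $K_1$ from Lemma~\ref{mixed} i) with $K_0=1$. There is $c_0>0$ with the following property, for any potential with values in $[0,1]$. Condition the polymer measure on a skeleton $\sigma'$ satisfying \eqref{close} at $j$. Then the path stays at any prescribed site of $\sigma_j+Q_{K_1}$ throughout $[s_j-1,s_j]$ with probability at least $c_0$. This holds because the conditional law is comparable to a free bridge within a factor $\e^{\gamma m}$.

Put $c_1=c_0\delta/4$ and $K_0=\lceil4/c_1\rceil$. Take $K_2\ge K_1$ from Lemma~\ref{mixed} i) for this $K_0$. The slot length $h$ will be chosen small at the very end. \emph{The constants $c_2,c_3,\dots$ below do not depend on $h$.}

Let $Z^0(\sigma)$ be defined like $Z(\sigma)$, but with the potential set to zero in all slots. Then $\e^{-\eps t}Z\le Z^0\le Z$, because $\gamma n\le\eps t$. Let $\sigma^*$ maximise $Z^0$ over $\Sigma$, with ties broken by a fixed rule. It depends only on $\zeta$ outside the slots.

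\subsection{Loops}
Let $j$ be both $(K_1,1)$-mixed and $(K_2,K_0)$-mixed for $\sigma^*$. The $j$-th \emph{cell} consists of the rings, during the $j$-th slot, of the edges touching $\sigma^*_j+Q_{K_2}$. By a fixed rule that uses only $\sigma^*_j$ and $\zeta(s_j,\cdot)$, we select a site $x_j\in\sigma^*_j+Q_{K_1}$, a sign $\varsigma_j$, and some \emph{words}. A word is a sequence of $2\ell$ edges inside $\sigma_j^*+Q_{K_2}$.

\begin{itemize}
\item[(E)] Let $x_j$ be vacant and $\varsigma_j=1$. Choose $K_0$ occupied sites $y$ in $\sigma_j^*+Q_{K_2}$. For each $y$, take a sequence of edges whose transpositions multiply to the transposition of $x_j$ and $y$. Its length is odd. By appending doubled edges we give all these sequences the same length $\ell$, depending only on $K_2$ and $d$. The word of \emph{type} $y$ is this sequence written twice.
\item[(V)] Along a lattice path between two even sites with different values, we find a site $x_j$ that has a neighbour $z$ of the opposite value and a neighbour $z'$ of the same value. There is a single word, $(x_j,z'),(x_j,z)$, so $\ell=1$. In the original direction of time it flips $x_j$ and then flips it back. Put $\varsigma_j=1$ if $x_j$ is vacant, and $\varsigma_j=-1$ otherwise.
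\end{itemize}

The cell is a \emph{loop} if its rings spell one of these words with the following timing. The first half of the word occurs in the first third of the slot. The second half starts at a time $\tau_j$ in the middle third and lasts less than $h/3$. Let $J$ be the set of those $j$ that are mixed in both senses and whose cell is empty or a loop.

Replacing an empty cell by a loop, or conversely, does not alter $\zeta$ outside that slot. So it alters neither $\sigma^*$, nor the words, nor $J$. Let $\cG$ be the $\sigma$-field generated by $\sigma^*$, $J$, $\xi(0,\cdot)$ and all rings outside the cells with $j\in J$. Given $\cG$, these cells are therefore independent Poisson configurations, each conditioned to be empty or a loop.

Each of them is a loop with the same probability $q=q(h)>0$. The type of a loop is uniform. The time $\tau_j$ is uniform on the middle third. It is independent of the type, of the times of the first half, and of the delays within the second half. We may thus write
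\[
\tau_j=s_j-\frac h2+\varsigma_j\frac h3\Big(\Phi(W_j)-\frac12\Big),
\]
where the $W_j$ are independent standard normal variables and $\Phi$ is their distribution function.

Let $J_+\subset J$ be the set of loops and $\nu=|J_+|$. Put $\theta=\nu^{-1}\sum_{j\in J_+}W_j$, with $\theta=0$ if $\nu=0$. Let $\cH$ be generated by $\cG$, by $J_+$, by the differences $W_j-\theta$, and by all data of the loops other than the $\tau_j$. Given $\cH$, the variable $\theta$ is centred normal with variance $1/\nu$.

Let $f(\vartheta)$ be the value of $F$ when each $W_j$ is replaced by $W_j-\theta+\vartheta$. The function $f$ is $\cH$-measurable, and $F=f(\theta)$. Let $F^1$ and $\mu^1$ be the value of $F$ and the polymer measure when all cells with $j\in J$ are emptied. Both are $\cG$-measurable, and
\begin{equation}\label{tiny}
|f(\vartheta)-F^1|\le\gamma h\nu\qquad\text{for all }\vartheta.
\end{equation}

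\begin{lemma}\label{second}
The function $f$ is twice differentiable, with $|f'|\le\gamma h\ell\nu$ and $f''\ge-Ct$ for a deterministic constant $C$.
\end{lemma}

\begin{proof}
Regard $S$ as a function of the times $t_i$ of the rings in the second halves of the loops. Put $V_i=\gamma[\zeta(t_i-,\cdot)-\zeta(t_i+,\cdot)]$. This is a fixed function, supported on at most two sites and bounded by $\gamma$. Writing $\mu$ for expectation under the polymer measure, we have
\[
\partial_iS=S\,\mu\big(V_i(X_{t_i})\big),\qquad\partial_i\partial_kS=S\,\mu\big(V_i(X_{t_i})V_k(X_{t_k})\big)\quad(i\ne k).
\]
Let $v_s(x)$ be the total weight of the paths from $D$ to $(s,x)$. Let $w_s(x)$ be the weight of the paths from $(s,x)$ up to time $t$. Then $\partial_iS=(v_{t_i},V_iw_{t_i})$, and the forward and backward equations give
\[
\partial_i^2S=\big(v_{t_i},(V_i^2+\kappa\Delta V_i-\kappa V_i\Delta)w_{t_i}\big).
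\]
So the Hessian of $\log S$ is a covariance matrix plus a diagonal matrix. The diagonal entries of the latter are bounded in modulus by $2\gamma\iota(t_i)$, where
\[
\iota(s)=\kappa S^{-1}\sum_{x\sim y}v_s(x)w_s(y)
\]
is the jump intensity of the polymer at time $s$.

Given the path outside $[s_j-1,s_j]$, the polymer measure is comparable to a free bridge within a factor $\e^{\gamma}$. A free bridge has constant jump intensity. Hence, on this interval, $\iota$ is at most $\e^{2\gamma}$ times the mean number of jumps of the polymer in the interval. The mean number of all jumps is $O(t)$, by Jensen's inequality and the density bound $\e^{\gamma t}$. Therefore $\sum_i\iota(t_i)=O(t)$.

There are $\ell\nu\le\ell n$ times $t_i$, and their first two derivatives in $\vartheta$ are bounded by $h$. Both claims now follow from the chain rule.
\end{proof}

Let $\Omega_0\in\cG$ be the event that the following three conditions hold:
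\begin{itemize}
\item $Z^0(\sigma^*)\ge\e^{(a-4\eps)t}$;
\item $Z^0(\sigma')<\e^{(a-7\eps)t}$ for all $\sigma'\in\Sigma$ that are not close to $\sigma^*$;
\item $|J|\ge(1-\delta/2)n$.
\end{itemize}
By Lemma~\ref{tube}, the first condition follows from $F>(a-\eps)t$. By Lemmas~\ref{overlap} and~\ref{mixed} we obtain, for small $h$ and large $t$,
\begin{equation}\label{omega0}
\Pp\big(F>(a-\eps)t,\ \Omega_0^c\big)\le2\e^{-3I(a)t/2}.
\end{equation}

\begin{lemma}\label{slope}
There are $\theta_0,c_6>0$, not depending on $h$, with the following property for all small $h$ and large $t$. On $\Omega_0$, with conditional probability at least $1-\e^{-c_6qn}$ given $\cG$, we have $|\theta|\le\theta_0$ and
\begin{equation}\label{goodfibre}
qn/4\le\nu\le2qn,\qquad f'\ge c_6hqn\quad\text{on }[-\theta_0,\theta_0].
\end{equation}
\end{lemma}

\begin{proof}
Call a path \emph{good} if it stays at $x_j$ throughout the $j$-th slot for at least $c_1n$ indices $j\in J$, and jumps in at most $c_1n/(4\ell)$ slots. We first show that on $\Omega_0$,
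\begin{equation}\label{goodpaths}
\mu^1(X\text{ is not good})\le\e^{-c_2n}.
\end{equation}
The skeletons outside $\Sigma$ have $\mu^1$-measure at most $\e^{-t}$. Those in $\Sigma$ that are not close to $\sigma^*$ have measure at most
\[
|\Sigma|\,\e^{\eps t}\,\e^{(a-7\eps)t}\,\e^{-(a-4\eps)t}\le\e^{-\eps t}.
\]
A close skeleton satisfies \eqref{close} for at least $\delta n/2$ indices in $J$. Given the skeleton, the pieces of the path are independent. So the definition of $c_0$ and Hoeffding's inequality yield the first requirement, up to probability $\e^{-c_0^2\delta n/4}$. The free walk violates the second requirement with probability at most $2^n(2d\kappa h)^{c_1n/(4\ell)}$. For small $h$ this is less than $\e^{-(\gamma+1)t}$. This proves \eqref{goodpaths}.

For $j\in J_+$, the derivative of $\int_0^t\zeta(s,X_s)\dd s$ with respect to $\varsigma_j\tau_j$ is at least
\[
r_j(X)=\one\{X\equiv x_j\text{ on the slot}\}-\one\{X\equiv y_j\text{ on the slot}\}-\ell\,\one\{X\text{ jumps in the slot}\}.
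\]
Here $y_j$ is the type of the loop, and the middle term is absent in (V). Indeed, each of the $\ell$ moving rings contributes at most one in modulus. If the path is constant on the slot, the contributions telescope to the first two terms.

Put $U(X)=\sum_{j\in J_+}\Phi'(W_j)r_j(X)$, and fix a good path $X$. Given $\cG$, this is a sum over $j\in J$ of independent terms. They are bounded by $\ell$, and each vanishes with probability at least $1-q$. The type is uniform among $K_0$ sites. So with $b=\av{\Phi'(W_j)}$, the conditional mean of $U(X)$ is at least
\[
qb\Big(c_1n-\frac n{K_0}-\frac{c_1n}4\Big)\ge\frac{bc_1}2\,qn.
\]
Put $c_3=bc_1/4$. By Bernstein's inequality, $U(X)<c_3qn$ has conditional probability at most $\e^{-c_4qn}$. Now use \eqref{goodpaths}, Fubini's theorem and Markov's inequality, together with the Chernoff bound for $\nu$. With conditional probability at least $1-\e^{-c_5qn}$ we get
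\begin{equation}\label{Ubound}
\mu^1\big(U<c_3qn\big)\le\e^{-c_5qn}\qquad\text{and}\qquad qn/4\le\nu\le2qn.
\end{equation}
Put $\theta_0=c_3/(16\ell)$. Given such a value of $\nu$, the event $|\theta|>\theta_0$ has probability at most $2\e^{-\theta_0^2qn/8}$.

Assume \eqref{Ubound} and $|\theta|,|\vartheta|\le\theta_0$. The polymer measure at parameter $\vartheta$ has density at most $\e^{2\gamma h\nu}\le\e^{4\gamma hqn}$ with respect to $\mu^1$. For small $h$, it therefore gives probability $o(1)$ to $\{U<c_3qn\}$. Replacing $\Phi'(W_j)$ by $\Phi'(W_j-\theta+\vartheta)$ changes $U$ by at most $2\theta_0\ell\nu\le c_3qn/4$. Since $|U|\le\ell\nu$, we conclude that for large $t$,
\[
f'(\vartheta)\ge\frac{\gamma h}3\cdot\frac{c_3qn}2.\qedhere
\]
\end{proof}

\subsection{The ratio limit theorem}

\begin{proof}[Proof of Proposition~\ref{semi}]
Let $\Omega_1\in\cH$ be the intersection of $\Omega_0$ with the event \eqref{goodfibre}. On $\Omega_1$, let $\tilde f$ be the continuously differentiable function that equals $f$ on $[-\theta_0,\theta_0]$ and is affine on either side of this interval. Let $\psi$ be its inverse. With $\bar\Phi=1-\Phi$, define
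\[
g_t(x)=\Pp\big(\Omega_1,\ \tilde f(\theta)>x\big)=\av{\one_{\Omega_1}\bar\Phi\big(\sqrt\nu\,\psi(x)\big)}.
\]

We first compare $g_t$ with the tail of $F$. Let $E=\Omega_0\setminus(\Omega_1\cap\{|\theta|\le\theta_0\})$. By \eqref{tiny} and Lemma~\ref{second}, both $F$ and $\tilde f(\theta)$ are bounded by
\[
F^+=F^1+\gamma h\ell\nu(1+|\theta|).
\]
Hence
\begin{equation}\label{compare}
|\Pp(F>x)-g_t(x)|\le\Pp(F>x,\ \Omega_0^c)+2\,\Pp(F^+>x,\ E).
\end{equation}
Let $\alpha>0$ be a subgradient of $I$ at $a$, so that $\Lambda(\alpha)=\alpha a-I(a)$. Given $\cG$, the variable $\nu$ is binomial with mean at most $qn$. Given $\nu$ as well, $\theta$ is normal with variance $1/\nu$. Therefore
\[
\big\langle\e^{2\alpha(F^+-F^1)}\,\big|\,\cG\big\rangle\le2\e^{c_7hqn}.
\]
By \eqref{tiny} and Jensen's inequality, $\langle\e^{\alpha F^1}\rangle\le\e^{\alpha\gamma hqn}\langle\e^{\alpha F}\rangle$. The Cauchy-Schwarz inequality and Lemma~\ref{slope} now give
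\[
\big\langle\e^{\alpha F^+}\one_E\big\rangle\le2\exp\big\{(c_7h/2+\alpha\gamma h-c_6/2)\,qn\big\}\av{\e^{\alpha F}}.
\]
We fix $h$ so small that the bracket in the exponent is negative. By Markov's inequality and \eqref{omega0}, the right-hand side of \eqref{compare} is then at most $\e^{-(I(a)+c)t}$ for some $c>0$, provided $|x-at|\le\eps_0t$ and $\eps_0$ is small. After decreasing $\eps_0$, Theorem~\ref{tails} i) gives $\Pp(F>x)\ge\e^{-(I(a)+c/2)t}$ in this range. This proves the asymptotic equivalence.

We turn to the convexity. Constants may now depend on $h$. On $\Omega_1$, the number $\nu$ is of order $t$ and $0<\psi'\le C/t$. By Lemma~\ref{second}, $\psi''=-\tilde f''/(\tilde f')^3\le C/t^2$. Moreover, $\psi''=0$ where $|\psi|>\theta_0$.

The Gaussian tail satisfies $(\log\bar\Phi)''\ge-1$ and $0\le-(\log\bar\Phi)'(z)\le1+|z|$. Consequently, except at two points,
\[
\frac{\mathrm d^2}{\mathrm dx^2}\log\bar\Phi\big(\sqrt\nu\,\psi(x)\big)\ge-\nu\,\psi'(x)^2-\sqrt\nu\,\frac C{t^2}\big(1+\sqrt\nu\,\theta_0\big)\ge-\frac Ct.
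\]
So $\e^{Cx^2/t}\bar\Phi(\sqrt\nu\,\psi(x))$ is log-convex, with a deterministic constant $C$. By H\"older's inequality, its expectation over $\Omega_1$ is log-convex as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails} ii) and iii)]
By Proposition~\ref{semi}, the convex functions $b\mapsto\frac1t\log g_t(bt)+Cb^2$ converge near $a$ to $Cb^2-I(b)$. So this limit is convex. Since $I$ is convex too, $I$ is differentiable near $a$ and $I'$ is $2C$-Lipschitz there.

When convex functions converge to a differentiable one, their one-sided derivatives converge locally uniformly. Hence for every $\eta>0$ there is $\eps_1>0$ such that, for large $t$ and all $x,y$ within $\eps_1t$ of $at$,
\begin{equation}\label{potter}
\Big|\log\frac{\Pp(F>y)}{\Pp(F>x)}+I'(a)(y-x)\Big|\le\eta\,(1+|y-x|).
\end{equation}
This proves ii).

For $p>p_*$, the maximisers of $pa-I(a)$ lie in $(a_*,\gamma)$ and satisfy $I'(a)=p$. Different values of $p$ thus have no maximiser in common. So $\Lambda$ is strictly convex on $(p_*,\infty)$.
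\end{proof}

\section{Stable limit laws}\label{sec:stable}

We reduce Theorem~\ref{stable} to a sum of i.i.d.\ variables by cutting the box into blocks separated by corridors. Write $Q=Q_{L(t)}$, $a=a(c)$ and $\alpha=\alpha(c)$.

Define $\tilde u(t,x)$ by the Feynman-Kac formula, with the particle system run only on the edges inside $x+Q_{t^2}$ and with zero potential outside this box. At a point $(s,X_s)$, the two potentials agree unless the walk or the lineage of that point leaves the box. This requires at least $t^2$ jumps. So for large $t$,
\begin{equation}\label{local}
\av{|u(t,x)-\tilde u(t,x)|}\le\e^{-t^2},\qquad1\le\tilde u(t,x)\le\e^{\gamma t}.
\end{equation}
It therefore suffices to prove Theorem~\ref{stable} for $\tilde u$. Moreover, Theorem~\ref{tails} and \eqref{potter} remain true for sums of $\tilde u$.

\begin{lemma}\label{karamata}
Let $\tilde S=\sum_{x\in D}\tilde u(t,x)$ and $\frac1t\log b\to a$. Then
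\begin{align*}
\big\langle\tilde S^r\one_{\{\tilde S\le b\}}\big\rangle&\sim\frac\alpha{r-\alpha}\,b^r\,\Pp(\tilde S>b),&&r>\alpha,\\
\big\langle\tilde S^r\one_{\{\tilde S>b\}}\big\rangle&\sim\frac\alpha{\alpha-r}\,b^r\,\Pp(\tilde S>b),&&0<r<\alpha.
\end{align*}
\end{lemma}

\begin{proof}
Integrate by parts. The first expression is determined by the integral of $r\e^{rx}\Pp(\tilde S>\e^x)$ over $x<\log b$, and the second by the integral over $x>\log b$. For $|x-at|\le\eps_1t$, use \eqref{potter} with $\eta<|r-\alpha|$ and dominated convergence.

The remaining range is exponentially negligible by Theorem~\ref{tails} i). Indeed, $ra'-I(a')$ is strictly increasing in $a'\le a$ if $r>\alpha$, and strictly decreasing in $a'\ge a$ if $r<\alpha$.
\end{proof}

Tile $\Z^d$ by \emph{small cubes} of side $l(t)=\lceil3t^2\rceil$. The restrictions of $\tilde u(t,\cdot)$ to small cubes that do not touch each other are independent. Group the small cubes into cubic \emph{blocks} of $\lceil t\rceil^d$ small cubes, separated by corridors that are one small cube wide.

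Let $N_1=\e^{ct+o(t)}$ be the number of blocks contained in $Q$. The rest of $Q$ is a union of $N_2=O(t^{d-1}N_1)$ \emph{pieces}, each contained in its own small cube. Let $Y$ and $Y'$ denote the sum of $\tilde u$ over a block and over a small cube, respectively. Define
\[
B=B(t)=\inf\{b\colon\Pp(Y>b)\le1/N_1\}.
\]
By Theorem~\ref{tails} i) we have $\frac1t\log B\to a$. By Theorem~\ref{tails} ii),
\begin{equation}\label{levy}
N_1\,\Pp(Y>xB)\longrightarrow x^{-\alpha},\qquad x>0.
\end{equation}

\begin{lemma}\label{corridor}
Let $Y_i'$ be the sums of $\tilde u$ over the pieces, let $\alpha<2$, and put $A'=\sum_i\av{Y_i'\wedge B}$. Then $(\sum_iY_i'-A')/B\to0$ in probability. Furthermore, $A'=o(B)$ if $\alpha<1$, and $A'=\sum_i\av{Y_i'}+o(B)$ if $\alpha>1$.
\end{lemma}

\begin{proof}
A block contains at least $(t/2)^d$ independent small cubes. Hence $t^d\,\Pp(Y'>B)\le C/N_1$, and so
\[
N_2\,\Pp(Y'>B)=O(1/t).
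\]
Each $Y_i'$ is stochastically dominated by $Y'$. Thus, with probability tending to one, no $Y_i'$ exceeds $B$. By Lemma~\ref{karamata},
\[
\mathrm{Var}\Big(\sum_iY_i'\wedge B\Big)\le3^dN_2\av{(Y'\wedge B)^2}=O(B^2/t).
\]
The same lemma gives $N_2\av{Y'\wedge B}=O(B/t)$ if $\alpha<1$, and $N_2\av{(Y'-B)^+}=O(B/t)$ if $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The block sums $Y_1,\dots,Y_{N_1}$ are i.i.d.\ and nonnegative. We use the classical criterion for triangular arrays \cite[Chapter IV]{P75}. By \eqref{levy}, the array $Y_i/B$ is infinitesimal and its limiting L\'evy measure is $\alpha x^{-\alpha-1}\dd x$. By Lemma~\ref{karamata},
\[
N_1B^{-2}\av{Y^2\one_{\{Y\le xB\}}}\longrightarrow\frac\alpha{2-\alpha}\,x^{2-\alpha}.
\]
This tends to zero as $x\downarrow0$, so there is no Gaussian component. Hence
\[
B^{-1}\sum_i\big(Y_i-\av{Y\one_{\{Y\le B\}}}\big)
\]
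converges in law. The limit has characteristic function $\phi_\alpha$ with $\chi_\alpha$ replaced by $\one_{(0,1]}$.

For $\alpha=1$, the theorem now follows from Lemma~\ref{corridor} with
\begin{equation}\label{centre}
A(t)=|Q|^{-1}\Big(N_1\av{Y\one_{\{Y\le B\}}}+A'\Big).
\end{equation}
For $\alpha\ne1$, Lemma~\ref{karamata} and \eqref{levy} give
\begin{align*}
N_1B^{-1}\av{Y\one_{\{Y\le B\}}}&\longrightarrow\int_0^1\alpha x^{-\alpha}\dd x,&&\alpha<1,\\
N_1B^{-1}\av{Y\one_{\{Y>B\}}}&\longrightarrow\int_1^\infty\alpha x^{-\alpha}\dd x,&&\alpha>1.
\end{align*}
These are exactly the shifts that turn $\one_{(0,1]}$ into $\chi_\alpha$. Lemma~\ref{corridor} and \eqref{local} complete the proof.
\end{proof}

\begin{remark}
Relation \eqref{levy} holds for every $c>0$. So the points $Y_i/B$ always converge to a Poisson process with intensity $\alpha x^{-\alpha-1}\dd x$. If $\alpha<1$, all but an arbitrarily small fraction of the mass in $Q$ therefore lies, with high probability, in boundedly many blocks of side $O(t^3)$. Their ranked shares converge to the Poisson-Dirichlet law with parameter $\alpha$.
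\end{remark}

\section{Strong law of large numbers}

\begin{proof}[Proof of Theorem~\ref{slln}]
We keep the notation of Section~\ref{sec:stable} and put $m_c(p)=(c+\Lambda(p))/p$. By Theorem~\ref{tails} iii), $m_c$ is a convex function of $1/p$, and $m_c(p)\ge a$. Since $I$ is differentiable at $a$, equality holds only for $p=\alpha$. Hence $m_c(p)<m_c(1)$ for every $p\ne1$ in the closed interval between $1$ and $\alpha$. Note also that
\[
|Q|\av{u(t,0)}=\e^{t\,m_c(1)+o(t)}.
\]

If $\alpha<1$, take $p=\alpha$. Subadditivity of $x\mapsto x^p$ gives
\[
\Big\langle\Big(\sum_{x\in Q}u(t,x)\Big)^p\Big\rangle\le|Q|\av{u(t,0)^p}=\e^{tp\,m_c(p)+o(t)}.
\]

If $\alpha>1$, take $p=\min(\alpha,2)$. Independent centred variables $V_i$ satisfy $\av{|\sum_iV_i|^p}\le2\sum_i\av{|V_i|^p}$ by \cite{BE65}. Split the small cubes into $2^d$ families of cubes that do not touch, and apply this inequality to each family. We obtain
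\[
\Big\langle\Big|\sum_{x\in Q}\big(\tilde u(t,x)-\av{\tilde u(t,x)}\big)\Big|^p\Big\rangle\le\e^{tp\,m_c(p)+o(t)}.
\]

In both cases, Markov's inequality and \eqref{local} show that the probability of a fixed deviation from the claimed limit is exponentially small in $t$. The Borel-Cantelli lemma finishes the proof.
\end{proof}

\end{document}
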